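\documentclass[12pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\def\oq{\mathcal{O}_q}
\def\oqgkn{\oq(G(k,n))}
\def\ch{{\mathcal H}}
\def\cn{{\mathcal N}}
\def\mn{{\mathbb N}}
\def\mz{{\mathbb Z}}
\def\qq{{\mathsf q}}
\def\aut{{\rm Aut}}
\def\wt{{\rm wt}}
\def\supp{{\rm supp}}
\def\fract{{\rm Fract}}
\newcommand{\f}[2]{\langle #1,#2\rangle}

\title{The automorphism groups of quantum Schubert varieties and quantum positroid varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all automorphisms of, and all isomorphisms between, generic quantum Schubert varieties of arbitrary type, including quantum flag varieties. We do the same for the torus-invariant prime factors of the generic quantum grassmannian.
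\end{abstract}

\section{Introduction}

The homogeneous coordinate rings of a flag variety $G/P$ and of its Schubert varieties have noncommutative deformations depending on a parameter $q$, see \cite{lakres,soib}. When $G/P$ is a grassmannian, the Schubert varieties belong to the larger family of positroid varieties, whose deformations are the torus-invariant prime factors of the quantum grassmannian $\oqgkn$. Here we determine the automorphism groups in both families when $q$ is not a root of unity, and we decide when two members of a family are isomorphic.

The closest earlier result is due to Launois and Lenagan \cite{ll}: for $2\leq k\leq n-2$, the group $\aut(\oqgkn)$ is $(K^*)^n$, extended by a diagram automorphism when $n=2k$. Their proof rests on the automorphism group of quantum matrices \cite{ll1,y1}, and they have since found the derivations of $\oqgkn$ as well \cite{llder}. The quantum projective spaces of types $A$ and $C$ are treated in \cite{ac} and \cite{ge}. For quantum Schubert cells and other quantum nilpotent algebras, see \cite{gy,jm}. The isomorphism problem for classical Schubert varieties is studied in \cite{rs,rtx}.

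We extend the theorem of \cite{ll} in two directions. Theorem~\ref{theorem-schubert} deals with Schubert varieties in any $G/P$, in any of the embeddings given by a dominant weight, and also with multihomogeneous coordinate rings. The automorphism group is $K^\ell\rtimes(\ch\rtimes\Gamma)$, where $\ch$ is a torus, $\Gamma$ is a group of diagram symmetries, and $\ell$ counts the nodes of the diagram that satisfy an explicit condition. Moreover, the algebra determines the Lie-theoretic data that define it. For the flag variety of a simple group, $\ell=0$ except in the case of quantum affine $3$-space (Corollary~\ref{corollary-flag}). In finite type the field is arbitrary. Symmetrisable Kac--Moody types are covered in characteristic zero with $q$ transcendental.

Theorem~\ref{theorem-positroid} deals with all quantum positroid varieties, over any field. The automorphism group has the same shape, with $\Gamma$ the symmetry group of the oriented basis exchange graph of the positroid, and this graph is a complete isomorphism invariant. Each of the two theorems contains the theorem of \cite{ll}. For torus-invariant subvarieties of $G/P$ outside these two families, we show only that the automorphism group is linear algebraic (Corollary~\ref{corollary-algebraic}).

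From \cite{ll} we take the idea of fixing two extreme normal elements and grading by commutation with them. The automorphism groups of quantum matrices and quantum Schubert cells are not used. Section~\ref{section-dhom} develops the dehomogenisations that we need, and Section~\ref{section-obvious} constructs the automorphisms. In Section~\ref{section-adjusting} we characterise the extreme elements by the signs of their commutation exponents, which makes the automorphism group algebraic. Section~\ref{section-transfer} computes its Lie algebra, and the main results follow in Section~\ref{section-main} from the conjugacy of maximal tori.

\section{Basic definitions}

Fix a field $K$ and an element $q\in K^*$ that is not a root of unity. Homomorphisms and derivations are $K$-linear. We write $a\doteq b$ when $a\in K^*b$.

Fix a symmetrisable Cartan matrix $(a_{ij})$ of size $r$, with simple roots $\alpha_i$ and form $(\alpha_i,\alpha_j)=d_ia_{ij}$, where the $d_i$ are positive integers. Let $W$ be the Weyl group and let $Q\supseteq Q^+$ be the root lattice and its positive cone. Let $X$ and $X^+$ be the group and the monoid generated by fundamental weights $\varpi_1,\dots,\varpi_r$. {\em If the matrix is not of finite type, we assume that $K$ has characteristic zero and that $q$ is transcendental over $\mathbb Q$.}

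We use the basic representation theory of the quantised enveloping algebra $U$ from \cite{jantzen,lusztig}, with
\[
\Delta(E_i)=E_i\otimes 1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i.
\]
For $\lambda\in X^+$, let $V(\lambda)$ be the simple module of highest weight $\lambda$. Its graded dual $V(\lambda)^*$ is a right $U$-module.

Let $\Lambda$ be the intersection of $X^+$ with a subgroup of $X$. By Gordan's lemma, this monoid is generated by its finitely many indecomposable elements. Denote their sum by $\lambda_0$. The {\em quantum flag variety} is the algebra
\[
\oq(\Lambda):=\bigoplus_{\lambda\in\Lambda}V(\lambda)^*,
\]
with product dual to the embeddings $V(\lambda+\mu)\to V(\lambda)\otimes V(\mu)$ that match highest weight vectors. In particular, $V(\lambda)^*V(\mu)^*=V(\lambda+\mu)^*$. The choice $\Lambda=\mn\lambda$ gives a homogeneous coordinate ring, and $\Lambda=\sum_{j\in J}\mn\varpi_j$ gives a multihomogeneous one. In type $A_{n-1}$, with all $d_i=1$, we have $\oq(\mn\varpi_k)=\oqgkn$.

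A nonzero element $a$ of $(V(\lambda)_{\lambda-\beta})^*$ is {\em homogeneous} of {\em degree} $(\lambda,\beta)\in X\times Q$ and {\em weight} $\wt(a)=\lambda-\beta$. Define a symmetric form on degrees by
\[
\f{(\lambda,\beta)}{(\mu,\gamma)}:=(\lambda,\gamma)+(\mu,\beta)-(\beta,\gamma)\in\mz .
\]
In this form, and in other functions of the degree, we allow a homogeneous element to stand for its degree. The $R$-matrix (\cite[Theorem 7.3]{jantzen}, \cite[Theorem 32.1.5]{lusztig}) gives the standard relations
\begin{equation}\label{rmatrix}
ab-q^{\f ab}ba\in\sum_{0\neq\gamma\in Q^+}(bU^+_\gamma)(aU^-_{-\gamma})
\end{equation}
for homogeneous $a,b$. Note that the right action of $U^+$ lowers weights, while that of $U^-$ raises them.

If $a\in V(\lambda)^*$ is homogeneous and $\f aa=0$, then $\wt(a)=v\lambda$ for some $v\in W$, by \cite[Proposition 11.4(a)]{kac}. For such an $a$ and any homogeneous $b\in V(\mu)^*$, we have
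\begin{equation}\label{extremal}
\f ab=(\lambda,\mu-v^{-1}\wt(b))\geq 0 .
\end{equation}
Every weight of $V(\mu)$ other than $\mu$ is at most $\mu-\alpha_i$ for some $i$ with $(\mu,\alpha_i)>0$. Hence, if $\lambda\in\{\mu,\lambda_0\}$, then equality in \eqref{extremal} forces $\wt(b)=v\mu$, which determines $b$ up to a scalar.

Call a factor $A=\bigoplus_{\lambda\in\Lambda}A_\lambda$ of $\oq(\Lambda)$ by a homogeneous ideal {\em admissible} if it is a domain and $0<\dim A_\lambda<\infty$ for each $\lambda$. Such an algebra is finitely generated. Write $L$ for the group generated by the degrees that occur in $A$. The next lemma is in the spirit of \cite[Chapter 9]{joseph}.

\begin{lemma}\label{lemma-extreme}
Let $A$ be admissible. Each $A_\lambda$ has a homogeneous element $u_\lambda$ of greatest weight and a homogeneous element $y_\lambda$ of least weight, both unique up to scalars. For homogeneous $b\in A_\mu$,
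\[
u_\lambda b=q^{\f{u_\lambda}b}bu_\lambda,\qquad y_\lambda b=q^{-\f{y_\lambda}b}by_\lambda,\qquad \f{u_\lambda}b\geq0,\qquad \f{y_\lambda}b\geq 0 .
\]
Set $u:=u_{\lambda_0}$ and $y:=y_{\lambda_0}$. Then $\f ub=0$ if and only if $b\doteq u_\mu$, and $\f yb=0$ if and only if $b\doteq y_\mu$. In particular, $u_\lambda u_\mu\doteq u_{\lambda+\mu}$ and $y_\lambda y_\mu\doteq y_{\lambda+\mu}$.
\end{lemma}

\begin{proof}
Let $a\in A_\lambda$ have maximal weight. The right hand side of \eqref{rmatrix} vanishes in $A$, so $ab=q^{\f ab}ba$ for all homogeneous $b$. Taking $b=a$ gives $\f aa=0$, so \eqref{extremal} applies. If $b$ has maximal weight in $A_\mu$, then also $ba=q^{\f ab}ab$, whence $\f ab=0$. The statements about the $u_\lambda$ now follow from the case of equality in \eqref{extremal}. Minimal weights are treated in the same way.
\end{proof}

Call an admissible algebra {\em nondegenerate} if each of the linear forms $\f{u_\lambda}{-}$ and $\f{y_\lambda}{-}$ on $L$ determines $\lambda$.

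\medskip
Let $w\in W$ be the shortest element of its coset modulo the stabiliser of $\lambda_0$. The Demazure modules $V_w(\lambda):=U^+V(\lambda)_{w\lambda}$ are finite dimensional. The {\em quantum Schubert variety} is the factor
\[
\oq(\Lambda,w):=\bigoplus_{\lambda\in\Lambda}V_w(\lambda)^*
\]
of $\oq(\Lambda)$. Lemma~\ref{lemma-slice} will show that it is admissible. Its elements $u_\lambda$ and $y_\lambda$ have weights $\lambda$ and $w\lambda$.

Suppose that $w'=s_jw<w$. Then $w'$ is also shortest in its coset, and $w'\lambda_0-w\lambda_0$ is a positive multiple of $\alpha_j$. Also,
\begin{equation}\label{demazure}
V_w(\lambda)=\sum_{m\geq0}F_j^mV_{w'}(\lambda),
\end{equation}
as one sees from $K[F_j]V(\lambda)_{w'\lambda}=K[E_j]V(\lambda)_{w\lambda}$ by commuting $F_j$ past $U^+$. It follows by induction that $\oq(\Lambda,w)$ has polynomial growth and that
\[
L=\mz\Lambda\times\sum_{i\in\supp(w)}\mz\alpha_i,
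\]
where $\supp(w)$ is the set of letters in a reduced word for $w$.

We say that $w$ has {\em full support} if all $r$ letters occur. In this case $\oq(\Lambda,w)$ is nondegenerate, since $\f{u_\lambda}{(0,\beta)}=(\lambda,\beta)$ and $\f{y_\lambda}{(0,\beta)}=(w\lambda,\beta)$. When $\Lambda=\mn\lambda$ and $w\neq1$, assuming full support loses nothing: deleting the unused nodes does not change the algebra.

\medskip
The algebra $\oqgkn$ is generated by the quantum Pl\"ucker coordinates $[I]$, where $I$ is a $k$-element subset of $\{1,\dots,n\}$. For $k=0$ we take it to be a polynomial ring in $[\emptyset]$. We identify the degree of $[I]$ with $e_I=\sum_{i\in I}e_i\in\mz^n$. Then $\f{[I]}{[J]}=|I\setminus J|$, and $I\leq J$ in the usual partial order exactly when $\wt[I]\geq\wt[J]$. The homogeneous ideals are the torus-invariant ones.

We use two known facts about the homogeneous prime ideals $P$ that do not contain every $[I]$.
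\begin{itemize}
\item[(P1)] The factor $\oqgkn/P$ embeds in a quantum torus over $K$. This comes from the cell decomposition of \cite{llr} together with deleting derivations \cite{cauchon}.
\item[(P2)] The map $P\mapsto\{I\mid [I]\notin P\}$ is a bijection onto the set of positroids of rank $k$ on $\{1,\dots,n\}$. See \cite{llr}, \cite[Theorem 1.2]{lln} and \cite{post}.
\end{itemize}
Here a positroid, which is a matroid, is identified with its set of bases. The factor corresponding to $M$ is the {\em quantum positroid variety} $\oq(M)$. It is admissible and nondegenerate as soon as $|M|\geq2$. When $|M|=1$ it is a polynomial ring in one variable.

The {\em exchange graph} of $M$ is the directed graph with vertex set $M$ and an arrow $I\to J$ whenever $J=I-i+j$ with $i<j$.

\section{Dehomogenisation}\label{section-dhom}

We begin with $A=\oq(\Lambda,w)$, where $w$ need not have full support. The following notation will be used whenever a node $j$ with $w':=s_jw<w$ has been chosen.

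Set $\alpha:=\alpha_j$ and $\qq:=q^{d_j}$, and let $\pi:A\to A':=\oq(\Lambda,w')$ be the restriction map. By \eqref{demazure}, the operators $E(a):=aE_j$ and $F(a):=aF_j$ are defined on $A$. They add $(0,\alpha)$ and $(0,-\alpha)$, respectively, to degrees. With $h(a):=(\wt(a),\alpha)/d_j$, we have
\begin{equation}\label{leibniz}
E(ab)=E(a)b+\qq^{h(a)}aE(b),\qquad F(ab)=\qq^{-h(b)}F(a)b+aF(b).
\end{equation}
Let $\varepsilon(a)$ and $\varphi(a)$ be the largest $m$ with $E^m(a)\neq0$ and $F^m(a)\neq0$, respectively; both are $-\infty$ for $a=0$. The representation theory of $U_\qq(\mathfrak{sl}_2)$ shows that
\begin{equation}\label{string}
\varepsilon(a)-\varphi(a)=h(a)
\end{equation}
for homogeneous $a\in A$. Let $N$ be the subalgebra $\ker F$. Finally, set
\[
n_0:=-h(y)>0,\qquad p:=F^{n_0-1}(y),\qquad y':=F(p).
\]
Then $\pi(p)=0$ and $y'\in N$, and $\pi(y')$ is the element of least weight in $A'_{\lambda_0}$.

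\begin{lemma}\label{lemma-slice}
(i) $\bigcap_{m\geq 0}\ker(\pi F^m)=0$. In particular, $\pi$ is injective on $N$.\\
(ii) $A$ is an Ore domain.\\
(iii) If $a$ is homogeneous and $m=\varphi(a)\geq1$, then $\varphi\bigl(y'^ma-\kappa p^mF^m(a)\bigr)<m$ for some $\kappa\in K^*$.\\
(iv) The degrees of $N$ generate the same group as the degrees of $A'$.
\end{lemma}

\begin{proof}
Part (i) is dual to \eqref{demazure}. Gaussian binomial coefficients in $\qq$ are nonzero, so \eqref{leibniz} gives
\[
F^{\varphi(a)+\varphi(b)}(ab)\doteq F^{\varphi(a)}(a)\,F^{\varphi(b)}(b)
\]
for homogeneous $a,b$. By (i), it follows that $A$ is a domain if $A'$ is. The algebra $\oq(\Lambda,1)$ is the monoid algebra of $\Lambda$, and domains of polynomial growth are Ore, so (ii) follows by induction.

The same formula gives $F^m(p^mF^m(a))\doteq y'^mF^m(a)=F^m(y'^ma)$, which proves (iii). If $\pi(a)\neq0$, repeated use of (iii) produces a homogeneous element of $N$ with image $\pi(y')^l\pi(a)$ for some $l$. Together with (i), this proves (iv).
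\end{proof}

The element $y$ is normal, so we may form $B:=A[y^{-1}]$. Since $E(y)=0$, the operator $E$ extends to a locally nilpotent skew derivation of $B$. Let $C$ be its kernel on $B$, and set $x:=F(y)y^{-1}$. Then $x$ has degree $(0,-\alpha)$ and $E(x)\in K^*$.

\begin{lemma}\label{lemma-dhom}
(i) $B=\bigoplus_{m\geq0}x^mC$, and $\varepsilon$ is the degree in $x$.\\
(ii) $\partial(c):=xc-\qq^{-h(c)}cx$ lies in $C$ for homogeneous $c\in C$.\\
(iii) $(\qq^{-n_0}-\qq^{n_0})F(a)=ax-\qq^{-h(a)}xa$ for homogeneous $a\in A$.\\
(iv) The algebra $C$ is finitely generated.
\end{lemma}

\begin{proof}
For $c\in C$ and $m\geq1$ we have $E(x^mc)\doteq x^{m-1}c$, so (i) follows by induction on $\varepsilon$. For (ii), apply $E$.

For (iii), apply $F$ to $ay=q^{\f ay}ya$ and move $y$ to the right. The result is
\[
\qq^{n_0}F(a)y+axy=\qq^{-h(a)}xay+\qq^{-n_0}F(a)y .
\]

For (iv), let $c\in C\cap A$ be homogeneous and set $m=-h(c)$. By \eqref{string}, $m\geq 0$ and $F^{m+1}(c)=0$. Let $L_x,R_x$ denote left and right multiplication by $x$. By (ii) and (iii), both $\partial^{m+1}(c)$ and $F^{m+1}(c)$ are nonzero scalar multiples of
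\[
\prod_{l=0}^m(L_x-\qq^{m-2l}R_x)\,c .
\]
As $\partial(y)=0$, the skew derivation $\partial$ is therefore locally nilpotent on $C$. Choose finitely many homogeneous $c_i\in C$ which, with $x$, generate $B$. The elements $\partial^l(c_i)$ generate a finitely generated subalgebra $C_0$ of $C$. Now $\sum_m x^mC_0$ is a subalgebra, so it equals $B$, and $C_0=C$ by (i).
\end{proof}

We turn to the grassmannian. For $|J|=k-1$ and $|H|=k+1$, a special case of \cite[Theorem 2.5]{klr}, divided by $(-q)^k$, is the quantum Pl\"ucker relation
\begin{equation}\label{plucker}
\sum_{j\in H\setminus J}(-q)^{|J_{>j}|-|H_{>j}|}\,[J+j][H-j]=0 ,
\end{equation}
where $J_{>j}=\{i\in J\mid i>j\}$. The next lemma is a variant of the presentation in \cite{tt}; we include a proof by skew Howe duality.

\begin{lemma}\label{lemma-presentation}
The relations \eqref{plucker} are defining relations for $\oqgkn$.
\end{lemma}

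\begin{proof}
By \cite[Theorem 3.4.4]{lr}, the standard monomials form a basis, and a nonstandard product $[I][I']$ is a combination of standard products whose first factor is smaller than $[I]$. Hence the algebra is quadratic.

Fix a degree $e_I+e_{I'}$, with $|I\setminus I'|=m$. Give a sign to each element of the symmetric difference of $I$ and $I'$, using $+$ for membership of the first factor. This identifies the span of the free quadratic monomials of this degree with the weight $0$ space of the $U_{-q}(\mathfrak{sl}_2)$-module $(K^2)^{\otimes 2m}$. The relations \eqref{plucker} become the images of the basis vectors of weight $-2$ under the raising operator, for the coproduct $E\mapsto E\otimes K+1\otimes E$. This operator is injective in weight $-2$. So the relations span a subspace of codimension $\binom{2m}{m}-\binom{2m}{m-1}$, which is the number of standard monomials of this degree.
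\end{proof}

Indices in $J\cap H$ do not affect the coefficients in \eqref{plucker}. Hence $[I][I']=q[I'][I]$ when $I'=I-i+j$ with $i<j$. Also, the six coordinates obtained by adding two of four given indices to a fixed $(k-2)$-element set satisfy the relations of $\oq(G(2,4))$. These include
\begin{equation}\label{twofour}
[14][23]=[23][14],\qquad [13][24]-[24][13]=(q-q^{-1})[14][23].
\end{equation}

In $\oq(M)$, write $u=[I_0]$, so that $I_0$ is the least basis of $M$. For $i\in I_0$ and $j\notin I_0$, set $p_{ij}:=[I_0-i+j]$. This element may be zero, and $up_{ij}=qp_{ij}u$. The following is a form of the dehomogenisation of \cite{klr,llr}.

\begin{lemma}\label{lemma-pij}
(i) Let $I$ be a $k$-element set, and suppose that $R=I_0\setminus I$ and $D=I\setminus I_0$ have $m\geq1$ elements. Then $u^{m-1}[I]$ is a linear combination, with all coefficients nonzero, of the ordered products $\prod_{j\in D}p_{\tau(j)j}$, where $\tau$ runs over the bijections $D\to R$. In particular, $u^{\pm1}$ and the $p_{ij}$ generate $\oq(M)[u^{-1}]$.\\
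(ii) If $i\neq i'$ and $j\neq j'$, then $p_{ij}p_{i'j'}-p_{i'j'}p_{ij}\in Kp_{ij'}p_{i'j}$.
\end{lemma}

\begin{proof}
(i) Put $j=\max D$. With $J=I-j$ and $H=I_0+j$, relation \eqref{plucker} reads $[I]u=\sum_{i\in R}\kappa_i[I-j+i]p_{ij}$, with each $\kappa_i\neq 0$. Now use induction on $m$.

(ii) We may assume that $p_{ij}$ and $p_{i'j'}$ are nonzero, so that both lie above $u$ in the partial order. Relabel $i,i',j,j'$ in increasing order by $1,2,3,4$. Then $\{p_{ij},p_{i'j'}\}$ is either $\{[14],[23]\}$ or $\{[13],[24]\}$. In the second case $u=[12]$, and so $\{p_{ij'},p_{i'j}\}=\{[14],[23]\}$. Apply \eqref{twofour}.
\end{proof}

\section{Obvious automorphisms and shears}\label{section-obvious}

By {\em our algebras} we mean the algebras $\oq(\Lambda,w)$ with $w$ of full support and the algebras $\oq(M)$ with $|M|\geq2$. They have automorphisms of three kinds.

First, the torus $\ch:={\rm Hom}(L,K^*)$ acts faithfully on any admissible algebra by scaling the homogeneous components.

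Secondly, there are combinatorial symmetries. A {\em diagram isomorphism} from $(\Lambda,w)$ to $(\tilde\Lambda,\tilde w)$ is a bijection between the nodes of the two underlying diagrams that preserves the numbers $(\alpha_i,\alpha_j)$, carries $\Lambda$ onto $\tilde\Lambda$, and carries $w$ to $\tilde w$. By relabelling the generators of $U$, it induces an isomorphism $\oq(\Lambda,w)\to\oq(\tilde\Lambda,\tilde w)$. Let $\Gamma(\Lambda,w)$ be the group of diagram automorphisms of $(\Lambda,w)$.

For a positroid $M$, let $\Gamma(M)$ be the automorphism group of the exchange graph. Set $I^\dagger:=\{n+1-i\mid i\notin I\}$. By \cite[Proposition 3.4]{ll}, the rule $[I]\mapsto[I^\dagger]$ defines an isomorphism $\oqgkn\to\oq(G(n-k,n))$; for $k=1$ both sides are quantum affine spaces and this is clear. By (P2), it induces an isomorphism $\oq(M)\to\oq(M^\dagger)$.

\begin{proposition}\label{proposition-lift}
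Every isomorphism $g$ from the exchange graph of $M$ to that of $\tilde M$ induces an isomorphism $\oq(M)\to\oq(\tilde M)$ with $[I]\mapsto[g(I)]$.
\end{proposition}

\begin{proof}
Restrictions of positroids are positroids, and the connected components $S_1,\dots,S_c$ of $M$ form a noncrossing partition \cite[Proposition 3.5 and Theorem 7.6]{arw}. We first show that
\begin{equation}\label{segre}
[I]\mapsto[I\cap S_1]\otimes\dots\otimes[I\cap S_c]
\end{equation}
embeds $\oq(M)$ in $\bigotimes_l\oq(M|S_l)$.

Suppose that $c>1$. Some component $S$ is an interval; let $k_1$ be its rank and $S'$ its complement. Send $[I]$ to $[I\cap S]\otimes[I\cap S']$ if $|I\cap S|=k_1$, and to $0$ otherwise. Terms of \eqref{plucker} can survive in only two cases. If $|J\cap S|=k_1-1$ and $|H\cap S|=k_1+1$, they are the terms with $j\in S$, and the contribution of $S'$ to the exponent is independent of $j$. If $|J\cap S|=|H\cap S|=k_1$, they are the terms with $j\in S'$, and the contribution of $S$ to the exponent is zero. In each case the sum vanishes, by \eqref{plucker} in one of the tensor factors.

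By Lemma~\ref{lemma-presentation}, we obtain a homomorphism $\oqgkn\to\oq(M|S)\otimes\oq(M|S')$. The target is a domain by (P1). So the kernel is a homogeneous prime ideal, and its positroid is $M$. Now (P2) and induction on $c$ establish \eqref{segre}. Thus $\oq(M)$ is the Segre product of the $\oq(M|S_l)$, and singleton components may be omitted from this product.

The distance from $I$ to $J$ in the undirected exchange graph is $|I\setminus J|=\frac12|e_I-e_J|^2$. Hence $g$ extends to an isometry between the affine spans of the vectors $e_I$ for $M$ and for $\tilde M$. Any two elements of a component lie in a common circuit, so the vectors $e_J-e_I$ given by arrows $I\to J$ are exactly the $e_j-e_i$ with $i<j$ in one component. These form the positive roots of a root system of type $\prod_lA_{|S_l|-1}$. The linear part of $g$ therefore comes from an isomorphism of Dynkin diagrams.

This matches each nonsingleton component $S$ of $M$ with a component $\tilde S$ of $\tilde M$. On the roots of $S$, the linear part is given either by $e_i\mapsto e_{\iota(i)}$ with $\iota:S\to\tilde S$ increasing, or by $e_i\mapsto-e_{\iota(i)}$ with $\iota$ decreasing. Each coordinate in $S$ takes both of the values $0$ and $1$ on $M$, which determines the translation part. In the first case $g(I)\cap\tilde S=\iota(I\cap S)$ for all $I$, and in the second $g(I)\cap\tilde S=\iota(S\setminus I)$ for all $I$. So on each factor of the Segre product, $g$ is induced by a relabelling or by $\dagger$.
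\end{proof}

The description of the arrows also shows that $L$ has rank $n-c+1$ when $M$ has $c$ components.

\medskip
The third kind of automorphism is modelled on Demazure's root subgroups for toric varieties \cite{demazure}. A {\em shear pair} $(z,\theta)$ for $A$ consists of a central element $z\in\fract(A)$ that is a quotient of homogeneous elements, and a homomorphism $\theta:L\to\mz$ with $\theta(z)=-1$. We require, for homogeneous $a\in A$, that $\theta(a)\geq0$ and that $za\in A$ whenever $\theta(a)>0$. The {\em derivation of the pair} is $a\mapsto\theta(a)za$.

Suppose that $(z_1,\theta_1),\dots,(z_\ell,\theta_\ell)$ are shear pairs with $\theta_i(z_j)=0$ for $i\neq j$. For $t\in K^\ell$ and homogeneous $a$, set
\begin{equation}\label{shear}
\psi_t(a):=\prod_{i=1}^\ell(1+t_iz_i)^{\theta_i(a)}\,a\in A .
\end{equation}
This defines an endomorphism, because the $z_i$ are central. The binomial theorem gives $\psi_t\psi_{t'}=\psi_{t+t'}$. The degrees of the $z_i$ are linearly independent, so $a$ and $\theta_i(a)t_iz_ia$ are homogeneous components of $\psi_t(a)$. As $\theta_i(L)=\mz$, some $\theta_i(a)$ is nonzero in $K$, so $\psi_t$ determines $t$. Hence the {\em shears} $\psi_t$ form a group $\cn\cong K^\ell$, which is normalised by $\ch$.

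\begin{definition}\label{definition-exceptional}
Let $w$ have full support, and set $\nu_j:=-\sum_{i\neq j}a_{ij}\varpi_i$. The node $j$ is {\em exceptional} for $(\Lambda,w)$ if
\[
s_jw<w,\qquad j\notin\supp(s_jw),\qquad(\lambda_0,\alpha_j)=0,\qquad\nu_j\in\Lambda .
\]
\end{definition}

\begin{lemma}\label{lemma-criterion}
Let $w$ have full support. Suppose that $s_jw<w$, that $(\lambda_0,\alpha_j)=0$ and that $\nu\in\Lambda$. In the notation of Section~\ref{section-dhom}, the following are equivalent:\\
(a) $u_\nu c=\qq^{-h(c)}cu_\nu$ for all homogeneous $c\in C$;\\
(b) $(\nu-\alpha,\beta)=0$ for every degree $(\lambda,\beta)$ of $C$;\\
(c) $j$ is exceptional and $\nu=\nu_j$.
\end{lemma}

\begin{proof}
All of $\Lambda$ is orthogonal to $\alpha$. For $c$ of degree $(\lambda,\beta)$ we therefore have $\qq^{-h(c)}=q^{(\alpha,\beta)}$, while $\f{u_\nu}c=(\nu,\beta)$. So (a) and (b) are equivalent.

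By $\mathfrak{sl}_2$-theory, the map $(\lambda,\beta)\mapsto(\lambda,s_j\beta)$ interchanges the degrees of $C\cap A$ with those of $N$. Thus (b) says that $(\nu+\alpha,\beta)=0$ for all degrees $(\lambda,\beta)$ of $N$. By Lemma~\ref{lemma-slice}(iv), this means that $(\nu+\alpha,\alpha_i)=0$ for all $i\in\supp(w')$. Since $(\nu+\alpha,\alpha)\neq0$, and $\supp(w')$ contains every $i\neq j$, this is (c).
\end{proof}

Let $j$ be exceptional, and set
\[
z_j:=u_{\nu_j}x^{-1},\qquad\theta_j(\lambda,\beta):=(\nu_j-\alpha_j,\beta)/(\alpha_j,\alpha_j).
\]
Then $\theta_j(x)=1$, and $\theta_j$ vanishes on the degrees of $C$, by (b). So $\theta_j$ is the degree in $x$, and this forces $\partial=0$. Now (a) shows that $z_j$ commutes with $C$. It commutes with $x$ because $(\nu_j,\alpha_j)=0$. For homogeneous $a=x^mc\in A$ with $m>0$, we have $z_ja\doteq u_{\nu_j}E(a)\in A$. Hence $(z_j,\theta_j)$ is a shear pair, and $z_j$ has degree $(\nu_j,\alpha_j)$. If $i\neq j$ is also exceptional, then $(\nu_j-\alpha_j,\alpha_i)=2(\nu_j,\alpha_i)=0$, so $\theta_j(z_i)=0$.

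\begin{definition}\label{definition-triangular}
A positroid is {\em triangular} if, after its loops and coloops are removed, the ground set has the form $S_-\sqcup\{i\}\sqcup S_+$, with $S_\pm$ nonempty and $S_-<i<S_+$, and the bases are the pairs that lie in neither $S_-$ nor $S_+$. Let $\ell(M)$ be $2$, $1$ or $0$ according as both, one or neither of $M$ and $M^\dagger$ is triangular.
\end{definition}

Let $M$ be triangular, and omit the coloops from the notation. Any four indices include a parallel pair. So the two-dimensional component of $\oqgkn$ spanned by the products of complementary coordinates on these indices has image of dimension at most one in $\oq(M)$. Hence all the generators of $\oq(M)$ commute up to scalars, and
\begin{equation}\label{binomial}
[ai][a'b]\doteq[a'i][ab],\qquad[ab][ib']\doteq[ab'][ib]\qquad(a,a'\in S_-,\ b,b'\in S_+).
\end{equation}
Thus $z:=[ai][ib][ab]^{-1}$ is independent of $a$ and $b$, up to a scalar. The arrows $ai\to ab\to ib$ and $ai\to ib$ show that $z$ commutes with $[ai]$, $[ab]$ and $[ib]$. So $z$ is central, and it forms a shear pair with $\theta(e_I):=1-|I\cap\{i\}|$.

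If $M^\dagger$ is triangular, we transport its shear pair to $\oq(M)$ by $\dagger$. When $\ell(M)=2$, just four indices are neither loops nor coloops. Label them $1,2,3,4$, so that $i\in\{2,3\}$. Then $z$ has degree $2e_i$. The second pair $(z',\theta')$ has $z'$ of degree $e_1+e_2+e_3+e_4-2e_{5-i}$ and $\theta'(e_I)=|I\cap\{5-i\}|$. Hence $\theta(z')=\theta'(z)=0$.

For each of our algebras, let $\cn$ be the group of shears given by the pairs just constructed, and let $\Gamma$ be $\Gamma(\Lambda,w)$ or $\Gamma(M)$.

\begin{claim}\label{claim}
The automorphism group of each of our algebras is $\cn\rtimes(\ch\rtimes\Gamma)$.
\end{claim}

The proof occupies the rest of the paper.

\section{Adjusting automorphisms}\label{section-adjusting}

Call an isomorphism $\phi:A\to\tilde A$ of admissible algebras {\em homogeneous} if there is an isomorphism $g:L\to\tilde L$ such that $\phi$ maps the component of each degree $\chi$ onto the component of degree $g\chi$. The two algebras may come from different Cartan matrices.

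\begin{lemma}\label{lemma-fix}
Let $\phi:A\to\tilde A$ be an isomorphism of admissible algebras. Suppose either that both algebras are nondegenerate or that $\phi$ is homogeneous. Then there are monoid isomorphisms $g_1,g_2:\Lambda\to\tilde\Lambda$ such that $\phi(u_\lambda)\doteq\tilde u_{g_1\lambda}$ and $\phi(y_\lambda)\doteq\tilde y_{g_2\lambda}$. In particular, $\phi(u)\doteq\tilde u$ and $\phi(y)\doteq\tilde y$.
\end{lemma}

\begin{proof}
Call a nonzero $b\in A$ {\em positive} if $A$ is spanned by elements $a$ such that $ba=q^mab$ for some $m\geq0$. Isomorphisms preserve positivity, and each $u_\lambda$ is positive.

Let $b$ be positive. Then $ba=\sigma(a)b$ for a diagonalisable linear map $\sigma$ whose eigenvalues are nonnegative powers of $q$. Choose a total order on the group $L$. For homogeneous $a$, comparison of the highest and of the lowest components in this equation shows that $\sigma(a)$ is homogeneous of the same degree as $a$. Hence every homogeneous component $b_0$ of $b$ satisfies $b_0a=\sigma(a)b_0$.

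Taking $a=u$ gives $\sigma(u)=q^{-\f u{b_0}}u$. As $\f u{b_0}\geq0$, we must have $\f u{b_0}=0$, so $b_0\doteq u_\lambda$ for some $\lambda$, by Lemma~\ref{lemma-extreme}. If $A$ is nondegenerate, then $\sigma$ determines $\lambda$, and so $b=b_0$.

Under either hypothesis, then, $\phi$ maps the lines $Ku_\lambda$ bijectively to the lines $K\tilde u_\mu$. The resulting bijection $g_1$ is additive, because $u_\lambda u_\mu\doteq u_{\lambda+\mu}$. It therefore matches the indecomposable elements, and sends $\lambda_0$ to $\tilde\lambda_0$. For the $y_\lambda$, replace $q$ by $q^{-1}$ in the definition of positivity.
\end{proof}

\begin{corollary}\label{corollary-algebraic}
Let $A$ be nondegenerate. Then $d(a):=\f ua+\f ya$ defines an $\mn$-grading of $A$ with finite dimensional components, and every isomorphism of nondegenerate algebras respects this grading. If $K$ is algebraically closed, then $\aut(A)$ is a linear algebraic group acting rationally on $A$.
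\end{corollary}

\begin{proof}
If $a\in A_\mu$ is homogeneous and $d(a)=0$, then $u_\mu\doteq a\doteq y_\mu$. The two commutation rules of Lemma~\ref{lemma-extreme} then give $\f{u_\mu}{-}=0$, so $\mu=0$. As $A$ is finitely generated, the components are finite dimensional.

The gradings by $\f u{-}$ and $\f y{-}$ are the eigenspace decompositions for conjugation by $u$ and $y$, so isomorphisms respect them, by Lemma~\ref{lemma-fix}. Finally, let $V$ be a finite sum of $d$-components that generates $A$. Then $\aut(A)$ is the stabiliser in $GL(V)$ of the ideal of relations in the tensor algebra of $V$, and this is a closed subgroup.
\end{proof}

Next we identify the automorphisms that preserve every degree. The first step adapts a familiar use of the $R$-matrix, compare \cite{gorelik}.

\begin{lemma}\label{lemma-stable}
In the notation of Section~\ref{section-dhom}, let $D$ be either a derivation or a degree-preserving automorphism of $\oq(\Lambda,w)$. Then $D(\ker\pi)\subseteq\ker\pi$.
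\end{lemma}

\begin{proof}
Let $b\in A_\mu\cap\ker\pi$ be homogeneous. Its weight is not $w'\mu$, so $m:=\f{y'}b>0$, by \eqref{extremal}. For $\gamma\neq0$, the elements of $bU^+_\gamma$ lie in $A_\mu\cap\ker\pi$ and have smaller weight than $b$. By induction on the weight, we may assume that they are killed by $\pi D$. Then \eqref{rmatrix} shows that $\pi D$ kills $y'b-q^mby'$.

In the case of a derivation we now use $\pi(b)=0$, and in the case of an automorphism we use $D(y')\doteq y'$. Either way,
\[
\pi(y')\,\pi D(b)=q^m\,\pi D(b)\,\pi(y').
\]
By Lemma~\ref{lemma-extreme}, conjugation by $\pi(y')$ on $A'$ has only nonpositive powers of $q$ as eigenvalues. Hence $\pi D(b)=0$.
\end{proof}

\begin{proposition}\label{proposition-torus}
Every degree-preserving automorphism $\phi$ of $\oq(\Lambda,w)$ or of $\oq(M)$ belongs to $\ch$.
\end{proposition}

\begin{proof}
For $\oq(\Lambda,w)$ we use induction on the length of $w$, without assuming full support. The case $w=1$ is clear. Otherwise, choose $j$ with $w'=s_jw<w$. By Lemma~\ref{lemma-stable}, $\phi$ induces an automorphism of $A'$, and by induction this is given by a character. After adjusting $\phi$ by an extension of this character to $L$, we have $\pi\phi=\pi$.

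The components containing $y$ and $F(y)$ are one-dimensional, so $\phi(x)=\kappa x$ for some $\kappa\in K^*$. By Lemma~\ref{lemma-dhom}(iii), $\phi F=\kappa F\phi$. If $j\notin\supp(w')$, we can arrange that $\kappa=1$ by a further adjustment with a character that is trivial on the degrees of $A'$.

If $j\in\supp(w')$, then a reduced word for $w'$ has final segments $v$ and $s_jv$ with $v<s_jv$. A nonzero vector $\xi\in V(\lambda_0)$ of weight $v\lambda_0$ satisfies $F_j\xi\neq0$, and both $\xi$ and $F_j\xi$ lie in $V_{w'}(\lambda_0)$. Evaluating $\phi F(a)=\kappa F\phi(a)$ at $\xi$, and using $\pi\phi=\pi$, gives $a(F_j\xi)=\kappa\,a(F_j\xi)$ for all $a\in A_{\lambda_0}$. So again $\kappa=1$.

Now $\pi F^m\phi=\pi\phi F^m=\pi F^m$ for all $m$, and $\phi$ is the identity by Lemma~\ref{lemma-slice}(i).

For $\oq(M)$, each nonzero $[I]$ is an eigenvector of $\phi$. Consider the bipartite graph with an edge $ij$ whenever $p_{ij}\neq0$, and write $\phi(u)=\kappa u$ and $\phi(p_{ij})=\kappa\kappa_{ij}p_{ij}$. Let $R\sqcup D$ be the vertex set of a chordless cycle, where $R\subseteq I_0$. The corresponding expansion in Lemma~\ref{lemma-pij}(i) has exactly two nonzero terms, one for each perfect matching of the cycle. These terms are eigenvectors whose sum is zero or an eigenvector, so their eigenvalues agree.

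Thus the alternating product of the $\kappa_{ij}$ is $1$ around every chordless cycle, and hence around every cycle. It follows that $\kappa_{ij}=t_j/t_i$ for some $t_1,\dots,t_n\in K^*$. So $\phi$ agrees on $u$ and the $p_{ij}$ with the element of $\ch$ that multiplies $[I]$ by $\kappa\prod_{i\in I}t_i\prod_{i\in I_0}t_i^{-1}$. By Lemma~\ref{lemma-pij}(i), the two automorphisms are equal.
\end{proof}

\section{Transfer to derivations}\label{section-transfer}

In this section $K$ is algebraically closed. A derivation has degree $\rho$ if it adds $\rho$ to all degrees. If such a derivation is nonzero and kills $u$, then $\f u\rho=0$, as we see by applying it to $ua=q^{\f ua}au$. The same holds for $y$.

In the first lemma, $w$ need not have full support.

\begin{lemma}\label{lemma-dichotomy}
Let $\delta\neq0$ be a locally nilpotent derivation of $\oq(\Lambda,w)$, of degree $\rho$, that kills every $u_\lambda$. Let $s_jw<w$, and use the notation of Section~\ref{section-dhom}. Then one of the following holds:\\
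(I) $h(\rho)=0$, and $\delta$ induces a nonzero derivation of $A'$;\\
(II) $(\lambda_0,\alpha)=0$, $\delta(C)=0$ and $\delta(x)\doteq u_\nu$ for some $\nu\in\Lambda$; so $\rho=(\nu,\alpha)$ and $h(\rho)=-2$.
\end{lemma}

\begin{proof}
Extend $\delta$ to $B$. Since $C$ is finitely generated, there is a least integer $m$ such that $\varepsilon(\delta(b))\leq\varepsilon(b)+m$ for all $b\in B$, and $m\geq-1$. We first show that
\begin{equation}\label{shift}
h(\rho)=2m .
\end{equation}

By Lemma~\ref{lemma-dhom}, the graded algebra associated with $\varepsilon$ is the domain $C[x;\sigma]$, where $\sigma(c)=\qq^{-h(c)}c$. The leading part $\bar\delta$ of $\delta$ is a nonzero derivation of this algebra, of degree $m$ in $x$. Extend it to $C[x^{\pm1};\sigma]$, and extend $\sigma$ by $\sigma(b)=xbx^{-1}$. On a homogeneous element $b=x^lc$, the map $\sigma$ is multiplication by $\qq^{2l-h(b)}$. Hence $\sigma\bar\delta=\omega\bar\delta\sigma$, where $\omega=\qq^{2m-h(\rho)}$. On the other hand, with $g:=\bar\delta(x)x^{-1}$, the Leibniz rule gives
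\[
\bar\delta\sigma(b)=[g,\sigma(b)]+\sigma\bar\delta(b).
\]
Therefore $(1-\omega)\bar\delta=[g,-]$.

Suppose that $\omega\neq1$. Then $g\neq0$ and $xg=\omega gx$. Also, $g$ commutes with $y$ up to a scalar. So for one of the elements $b=y$ and $b=xy$ of $A$, we have $\bar\delta(b)\doteq gb$. As $\bar\delta(g)=0$, this gives $\bar\delta^l(b)\doteq g^lb\neq0$, and hence $\delta^l(b)\neq0$, for all $l$. This contradicts local nilpotence and proves \eqref{shift}.

\smallskip
{\em Suppose that $m\geq0$.} By \eqref{string} and \eqref{shift}, $\varphi(\delta(a))\leq\varphi(a)-m$ for homogeneous $a\in A$. We claim that $\delta(N)\neq0$.

Assume the contrary. Since $\varphi(\delta(p))\leq1$, Lemma~\ref{lemma-slice}(iii) gives $y'\delta(p)=pb+b_0$ with $b,b_0\in N$. By Lemma~\ref{lemma-stable}, $\pi$ kills $\delta(p)$ as well as $p$. So $\pi(b_0)=0$, and $b_0=0$ by Lemma~\ref{lemma-slice}(i). As $\delta$ kills $y'$ and $b$, we obtain $y'^l\delta^l(p)=pb^l$ for all $l$. Local nilpotence forces $b=0$, so $\delta(p)=0$. Lemma~\ref{lemma-slice}(iii) and induction on $\varphi$ now give $\delta=0$, a contradiction.

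Hence $\delta(N)\neq0$. The inequality for $\varphi$ then shows that $m=0$ and $\delta(N)\subseteq N$. Since $\pi$ is injective on $N$, the derivation of $A'$ provided by Lemma~\ref{lemma-stable} is nonzero. This is (I).

\smallskip
{\em Suppose that $m=-1$.} Then $\delta(C)=0$, and $b:=\delta(x)$ is a nonzero homogeneous element of $C$ with $h(b)=0$. Let $c\in C\cap A$ be homogeneous with $h(c)<0$. By Lemma~\ref{lemma-dhom}, $F(c)\in K^*xc+C$. So $bc\doteq\delta(F(c))$ lies in $C\cap A$, and $h(bc)=h(c)$. Starting from $c=y$, we find that
\[
b^ly\in A\quad\mbox{for all }l\geq0 .
\]

Let $\nu\in\mz\Lambda$ be the first entry of $\rho$. Then $\lambda_0+l\nu\in\Lambda$ for all $l\geq 0$, so $\nu\in\mz\Lambda\cap X^+=\Lambda$. Similarly, $\f u{b^ly}\geq0$ for all $l$, so
\[
0\leq\f ub=\f u\rho+\f ux=-(\lambda_0,\alpha).
\]
Hence $\f ub=(\lambda_0,\alpha)=0$.

By Lemma~\ref{lemma-extreme}, the subalgebra $\sum_\mu A_\mu u_\mu^{-1}$ of $\fract(A)$ is generated by finitely many homogeneous elements on which $\f u{-}$ is strictly positive. So its grading by $\f u{-}$ has finite dimensional components. The elements
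\[
(bu_\nu^{-1})^lyu^{-1}\doteq b^ly\,u_{\lambda_0+l\nu}^{-1}\qquad(l\geq0)
\]
all lie in one of these components. Hence $bu_\nu^{-1}$ is algebraic over $K$, and so is a scalar. This is (II).
\end{proof}

\begin{proposition}\label{proposition-der-schubert}
Let $w$ have full support, and let $\delta$ be as in Lemma~\ref{lemma-dichotomy}. Then $\delta$ is a scalar multiple of the derivation of the pair $(z_j,\theta_j)$ for some exceptional node $j$.
\end{proposition}

\begin{proof}
Take a reduced word $w=s_{j_1}s_{j_2}\cdots$ and apply Lemma~\ref{lemma-dichotomy} to $j_1,j_2,\dots$ in turn, passing to the induced derivation each time that (I) holds. The induced derivation again satisfies the hypotheses of the lemma. Since $\oq(\Lambda,1)$ is spanned by the $u_\lambda$, case (II) must occur at some step, say for $j=j_m$. Thus $\rho=(\nu,\alpha_j)$, with $\nu\in\Lambda$ and $(\nu,\alpha_j)=0$.

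For $l<m$, case (I) gives $(\nu-\alpha_j,\alpha_{j_l})=0$. So $j_l\neq j$ and, because $\nu$ is dominant, $(\alpha_j,\alpha_{j_l})=0$. Hence $s_j$ commutes with all the earlier letters, and $s_jw<w$.

Now apply Lemma~\ref{lemma-dichotomy} to the original algebra and this $j$. As $h(\rho)=-2$, case (II) holds: $\delta(C)=0$ and $\delta(x)\doteq u_\nu$. Applying $\delta$ to $xc-\qq^{-h(c)}cx\in C$ gives condition (a) of Lemma~\ref{lemma-criterion}. So $j$ is exceptional and $\nu=\nu_j$. The derivation of $(z_j,\theta_j)$ also kills $C$ and sends $x$ to $u_{\nu_j}$, so the result follows.
\end{proof}

\begin{proposition}\label{proposition-der-positroid}
Let $|M|\geq2$, and let $\delta\neq0$ be a derivation of $\oq(M)$, of degree $\rho\neq0$, that kills $u$ and $y$. Then $\delta$ is a scalar multiple of the derivation of one of the $\ell(M)$ shear pairs of Section~\ref{section-obvious}.
\end{proposition}

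\begin{proof}
By Lemma~\ref{lemma-pij}(i), some $\delta(p_{ij})$ is nonzero. It satisfies $\f u{\delta(p_{ij})}=1$, so
\[
\delta(p_{ij})\doteq u^mp_{i'j'},\qquad\rho=me_{I_0}+(e_i-e_{i'})+(e_{j'}-e_j)
\]
for some $m\geq0$, $i'\in I_0$ and $j'\notin I_0$. Note that $\rho$ determines $m$, $e_i-e_{i'}$ and $e_{j'}-e_j$. If $i=i'$ and $j=j'$, then $0=\f y\rho=m\f yu$, so $\rho=0$, which is excluded.

Suppose that $i\neq i'$ and $j\neq j'$. Then $\delta$ kills all the generators $p_{ab}$ except $p_{ij}$. Applying $\delta$ to Lemma~\ref{lemma-pij}(ii) shows that $u^mp_{i'j'}$ commutes with $p_{i'j'}$, so $m=0$. Applying $\delta$ to Lemma~\ref{lemma-pij}(i), with $I=I_0-i-i'+j+j'$, then gives $u\,\delta([I])\doteq p_{i'j'}^2$. This is impossible, as $e_{i'}$ occurs in the degree of the left hand side but not in that of the right.

The isomorphism $\dagger$ interchanges the roles of the two subscripts of $p$. So we may assume that $j=j'$ and $i\neq i'$. Then $\delta$ kills every $p_{ab}$ with $a\neq i$. We have $p_{ij}p_{i'j}=q^\epsilon p_{i'j}p_{ij}$, where $\epsilon=1$ if $i'<i$ and $\epsilon=-1$ otherwise. Applying $\delta$ gives $m=\epsilon$. Hence $m=1$ and $i'<i$.

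Let $a\in I_0\setminus\{i,i'\}$. If $p_{aj}\neq0$, then $p_{aj}$ commutes with $p_{ij}$, and therefore with $\delta(p_{ij})\doteq up_{i'j}$, up to a factor $q^{\pm1}$. However, it commutes with each of $u$ and $p_{i'j}$ up to a factor $q^{\pm1}$, and so with their product up to an even power of $q$. Thus $p_{aj}=0$.

By Lemma~\ref{lemma-pij}(ii), each $p_{ab}$ with $b\neq j$ now commutes with $p_{ij}$ and $p_{i'j}$. Applying $\delta$, we see that it commutes with $up_{i'j}$, and so with $u$. Hence $p_{ab}=0$ for all $b$, and Lemma~\ref{lemma-pij}(i) shows that $a$ is a coloop.

Write $y=[I_1]$. As $\rho=e_{I_0-i-i'}+2e_i$, we have
\[
0=\f y\rho=k-\rho\cdot e_{I_1}=2-2|I_1\cap\{i\}|,
\]
so $i\in I_1$. Remove the loops and coloops. What remains has rank two and least basis $\{i',i\}$, and the pairs $\{i',j\}$ and $\{i,j\}$ are bases too. It follows that $j>i$, and then that $i$ is the smaller element of the greatest basis. Hence every basis $\{a<b\}$ satisfies $a\leq i\leq b$. So the elements below $i$ are all parallel, as are the elements above $i$. No two of $i',i,j$ are parallel, and therefore $M$ is triangular.

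The derivation of its shear pair has degree $\rho$ and is nonzero on $p_{ij}=[i'j]$. After subtracting a multiple of it, we may assume that $\delta([i'j])=0$. As $\delta$ kills each $[ib]=p_{i'b}$, the second relation in \eqref{binomial} shows that it kills $[i'b]=p_{ib}$ for all $b\in S_+$. So it kills $u$ and every $p_{ab}$, and is zero.
\end{proof}

\begin{theorem}\label{theorem-reduction}
Let $\phi:A\to\tilde A$ be an isomorphism between two of our algebras. Then $\psi\phi$ is homogeneous for some shear $\psi$ of $\tilde A$. Moreover, $\cn$ is normal in $\aut(A)$.
\end{theorem}

\begin{proof}
Let $G=\aut(A)$, regarded as a reduced algebraic group by Corollary~\ref{corollary-algebraic}. Its Lie algebra acts faithfully on $A$ by derivations, and $\ch$ is a closed subtorus with character group $L$. By Proposition~\ref{proposition-torus}, $\ch$ is its own centraliser in $G$. So $\ch$ is a maximal torus, and the weight zero space of ${\rm Lie}(G)$ is ${\rm Lie}(\ch)$, by \cite[\S18.4]{humphreys}.

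Let $\delta\in{\rm Lie}(G)$ have weight $\rho\neq0$. It is a derivation of degree $\rho$ that preserves the finite dimensional $d$-components, so it is locally nilpotent. By Lemma~\ref{lemma-fix}, $G$ permutes the finitely many lines $Ku_\lambda$ with $\lambda$ indecomposable, and likewise the lines $Ky_\lambda$. So the identity component $G^\circ$ stabilises all the lines $Ku_\lambda$ and $Ky_\lambda$. Then $\delta$ stabilises them too, and it kills them because $\rho\neq0$.

Let $\ell$ be the number of shear pairs used to define $\cn$. Propositions~\ref{proposition-der-schubert} and \ref{proposition-der-positroid} now give $\dim G\leq\ell+\dim\ch$. The connected subgroup $\cn\rtimes\ch$ has exactly this dimension, so it is $G^\circ$. In particular, $\cn$ is the unipotent radical of $G$, and so is normal.

The same holds for $\tilde A$, and conjugation by $\phi$ is an isomorphism of algebraic groups. By the conjugacy of maximal tori \cite[\S21.3]{humphreys}, there is a shear $\psi$ of $\tilde A$ such that $\psi\phi$ conjugates $\ch$ onto $\tilde\ch$. Then $\psi\phi$ maps weight spaces to weight spaces; that is, it is homogeneous.
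\end{proof}

\section{The automorphism groups}\label{section-main}

We now drop the assumption that $K$ is algebraically closed.

\begin{lemma}\label{lemma-descent}
The formation of our algebras commutes with extension of scalars to an algebraic closure $\overline K$. If Claim~\ref{claim} holds over $\overline K$, then it holds over $K$.
\end{lemma}

\begin{proof}
The first statement is clear for $\oq(\Lambda,w)$. For $\oq(M)$, the extended algebra is a domain by (P1), and is then identified by (P2).

Write an automorphism of $A$, over $\overline K$, as $\psi_t\eta\gamma$, with $\eta$ in the torus and $\gamma\in\Gamma$. Since $\gamma$ is defined over $K$, so is $\psi_t\eta$. For homogeneous $a\in A$, the homogeneous components of $\psi_t\eta(a)$ include $\eta(a)$ and $\theta_i(a)t_iz_i\eta(a)$. So $\eta$ is defined over $K$. Choosing $a$ with $\theta_i(a)\neq0$ in $K$ shows that $t_i\in K$.
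\end{proof}

\begin{theorem}\label{theorem-schubert}
Let $w$ have full support, and let $\ell$ be the number of exceptional nodes for $(\Lambda,w)$, as in Definition~\ref{definition-exceptional}. Then
\[
\aut(\oq(\Lambda,w))\cong K^\ell\rtimes\bigl((K^*)^{r+{\rm rank}\,\mz\Lambda}\rtimes\Gamma(\Lambda,w)\bigr).
\]
If $(\tilde\Lambda,\tilde w)$ is a second such pair, possibly for another Cartan matrix, then $\oq(\Lambda,w)\cong\oq(\tilde\Lambda,\tilde w)$ if and only if there is a diagram isomorphism from $(\Lambda,w)$ to $(\tilde\Lambda,\tilde w)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma-descent}, we may assume that $K$ is algebraically closed. The group $\Gamma$ normalises $\ch$ and acts faithfully on $L$, and no nontrivial shear is homogeneous. So, by Theorem~\ref{theorem-reduction} and Proposition~\ref{proposition-torus}, it is enough to prove the following: if $\phi:A\to\tilde A$ is a homogeneous isomorphism, then the associated map $g:L\to\tilde L$ comes from a diagram isomorphism.

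Let $1=v_0<v_1<\dots<v_s=w$ be the final segments of a reduced word for $w$, and set $\chi_l:=(\lambda_0,\lambda_0-v_l\lambda_0)$. The map $\phi$ induces a homogeneous isomorphism from $\oq(\Lambda,v_l)$ onto a factor $\tilde A^{(l)}$ of $\tilde A$. By Lemma~\ref{lemma-fix}, every $\tilde u_\lambda$ is nonzero in this factor, which is therefore admissible. A second use of Lemma~\ref{lemma-fix} shows that $g\chi_l$ is the degree of the element of least weight in $\tilde A^{(l)}_{\tilde\lambda_0}$.

For $m\leq l$, the degree $\chi_m$ occurs in $\oq(\Lambda,v_l)$, so $g\chi_m$ occurs in $\tilde A^{(l)}_{\tilde\lambda_0}$. Lemma~\ref{lemma-extreme} now gives
\[
g\chi_l-g\chi_m\in0\times\tilde Q^+,\qquad\f{g\chi_l}{g\chi_m}=\f{\chi_l}{\chi_m}.
\]
For each node $j$, some difference $\chi_l-\chi_{l-1}$ is a positive multiple of $(0,\alpha_j)$. Hence $g$ maps $0\times Q^+$ isometrically into $0\times\tilde Q^+$. The same holds for $g^{-1}$. So $g(0,\alpha_j)=(0,\tilde\alpha_{\tau(j)})$ for a bijection $\tau$ of the nodes that preserves the form.

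By Lemma~\ref{lemma-fix}, $g(\lambda,0)=(g_1\lambda,0)$ for an isomorphism $g_1:\Lambda\to\tilde\Lambda$. The commutation rule for $u_\lambda$ gives $\f{(g_1\lambda,0)}{g\chi}=\f{(\lambda,0)}\chi$ for all $\chi\in L$. In particular, $(g_1\lambda,\tilde\alpha_{\tau(j)})=(\lambda,\alpha_j)$ for all $j$, so $g_1$ is also induced by $\tau$. Finally, $g\chi_s$ is the degree of $\tilde y$, so $\tau(w)\tilde\lambda_0=\tilde w\tilde\lambda_0$. Both $\tau(w)$ and $\tilde w$ are shortest in their cosets, so they are equal.
\end{proof}

\begin{corollary}\label{corollary-flag}
Suppose that the Cartan matrix is indecomposable of finite type and that $\Lambda\neq0$. Let $\Gamma(\Lambda)$ be the group of automorphisms of the Dynkin diagram that preserve $\Lambda$. Then
\[
\aut(\oq(\Lambda))\cong(K^*)^{r+{\rm rank}\,\mz\Lambda}\rtimes\Gamma(\Lambda),
\]
except in type $A_2$ with $\Lambda=\mn\varpi_1$ or $\mn\varpi_2$, where the group is $K\rtimes(K^*)^3$.
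\end{corollary}

\begin{proof}
Let $w_0$ and $w_1$ be the longest elements of $W$ and of the stabiliser of $\lambda_0$. Then $\oq(\Lambda)=\oq(\Lambda,w)$ with $w=w_0w_1$, and $\Gamma(\Lambda,w)=\Gamma(\Lambda)$. For a nonzero dominant weight $\lambda$, every simple root occurs in $\lambda-w_0\lambda$. In particular, $w$ has full support.

Let $j$ be exceptional. Then $r\geq2$ and $w\varpi_j=s_j\varpi_j$. As $\nu_j\in\Lambda$, the node $j$ is isolated in the diagram of the stabiliser of $\lambda_0$, so $w_1\varpi_j=s_j\varpi_j$ as well. Hence $w_0$ fixes $\varpi_j-\alpha_j$; that is,
\[
\varpi_j-w_0\varpi_j=\alpha_j-w_0\alpha_j .
\]
The right hand side is a sum of two simple roots. So $r=2$ and $w_0\neq-1$, which means type $A_2$. Then $\nu_j$ is the other fundamental weight, and $\Lambda=\mn\nu_j$. Conversely, in this case there is exactly one exceptional node.
\end{proof}

In the exceptional case the algebra is quantum affine $3$-space, and the shears are the automorphisms $x_2\mapsto x_2+tx_1x_3$ found by Alev and Chamarie \cite{ac}.

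\begin{theorem}\label{theorem-positroid}
Let $M$ be a positroid on $\{1,\dots,n\}$ with at least two bases and with $c$ connected components. Let $\ell(M)\in\{0,1,2\}$ be as in Definition~\ref{definition-triangular}. Then
\[
\aut(\oq(M))\cong K^{\ell(M)}\rtimes\bigl((K^*)^{n-c+1}\rtimes\Gamma(M)\bigr).
\]
If $\tilde M$ is a second such positroid, of any rank and on any number of elements, then $\oq(M)\cong\oq(\tilde M)$ if and only if the exchange graphs of $M$ and $\tilde M$ are isomorphic as directed graphs.
\end{theorem}

\begin{proof}
As in the proof of Theorem~\ref{theorem-schubert}, and in view of Proposition~\ref{proposition-lift}, it is enough to show that the map $g:L\to\tilde L$ associated with a homogeneous isomorphism comes from an isomorphism of exchange graphs.

The $e_I$ with $I\in M$ are the indecomposable elements of the monoid of degrees. So $g$ induces a bijection $M\to\tilde M$. Being linear, it matches the edges of the convex hulls of the two sets of vectors $e_I$. The edges of a matroid polytope join exactly the pairs of bases with $|I\setminus J|=1$, see \cite[Theorem 4.1]{ggms}. For such a pair, there is an arrow $I\to J$ if and only if $[I][J]=q[J][I]$. Hence $g$ preserves the arrows.
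\end{proof}

The theorem of \cite{ll} is the case $\Lambda=\mn\varpi_k$ of Corollary~\ref{corollary-flag} in type $A_{n-1}$. It is also the case of Theorem~\ref{theorem-positroid} in which $M$ consists of all $k$-element subsets.

\end{document}
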